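\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\def\cL{{\cal L}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Wavelet and cut-off energies in a bounded domain of scales:\\
the exact limit of resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of a turbulent field can be distributed over scales either by a wavelet transform or by a sharp Fourier cut-off. Suppose that the wavelet energy, for derivative-of-Gaussian wavelets, is known with relative error $\eps$ between two scales $\ell$ and $L$. We find the largest possible error of the cut-off energy as $\eps\to0$, with its exact constant and uniformly in $L/\ell$. The answer does not depend on the order of the wavelet, and the scaling exponent may vary with scale. There is an explicit wave number beyond which the data give nothing but monotonicity. We also obtain the best constant in the corresponding Tauberian remainder theorem of Freud type.
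\end{abstract}

\section{Introduction}

Kolmogorov's picture of developed turbulence is stated in two languages. In the first, the fluctuations of size less than $A$ carry an energy proportional to $A^{2h}$, with $h=1/3$. In the second, the Fourier modes with $|k|>F$ carry an energy proportional to $F^{-2h}$. For an exact power law at all scales the two statements are equivalent. A real flow, however, is self-similar only approximately, and only between an inner and an outer scale.

Altaisky \cite{Alt} proposed to connect the two languages by comparing the cut-off energy $\cE(F)$ of the modes $|k|\le F$ with the wavelet energy $E(A)$ of the scales larger than $A$. For the $n$-th derivative of a Gaussian he obtained a factorization $E(A)=F_n(A)E$, where $E$ is the total energy, and the renormalization-group-like equation
\begin{equation}\label{old}
\frac{\partial E(A)}{\partial\ln A}=-\frac{2A^{2n}e^{-A^2}}{\Gamma(n)}\,E .
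\end{equation}
As we recall below, (\ref{old}) describes a field whose energy lies on the single shell $|k|=1$. In general $E(A)$ is an average over shells, and the real question is how much of $\cE(F)$ survives the averaging.

The direct problem is well understood. Perrier, Philipovitch and Basdevant \cite{PPB} found when a power law of the Fourier spectrum is inherited by the wavelet spectrum. Aluie and coauthors \cite{SA,ZA} did the same for filtering spectra, and Vigneron \cite{Vig} gave finite-range estimates for structure functions.

The inverse problem amounts to inverting a Laplace transform under a monotonicity condition. For an unbounded range of scales, the remainder theory of Freud, Korevaar and Ganelius \cite{Fr,Kor} gives an error of logarithmic order and shows that this order is optimal. For data on a bounded interval, Stef and Tenenbaum \cite{ST} proved an inequality with an unspecified constant, optimal in their setting up to a logarithmic factor. Mellin analysis gives the recoverable bandwidth when all scales are available \cite{MP,ES}. For a given finite data set, optimal bounds can be computed by convex optimization \cite{Abb}.

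Here we determine the worst error itself. At wave number $F$ it is asymptotically
\begin{equation}\label{main}
\frac{\pi h}{\Omega},\qquad\hbox{where}\qquad
\bigl(\Omega^2+F^4\ell^4\bigr)\Bigl(1+\frac{\Omega^2}{F^4L^4}\Bigr)
=\frac{\ln^2(1/\eps)}{K^2}
\end{equation}
and $K$ is the complete elliptic integral of the first kind with modulus $\ell^2/L^2$. To our knowledge this formula and the limiting wave number that it implies are new.

Two ingredients are borrowed. The factor $\pi$ comes from Beurling's majorant and the sawtooth function, as in the sharp Tauberian theorems of Graham and Vaaler \cite{GV} and of Debruyne and Vindas \cite{DV}. Those theorems assume information on a segment of the imaginary axis. The elliptic integral comes from Zolotarev's rational functions (see \cite{BT}), which govern approximation by exponential sums \cite{BH,Koy}. Our contribution is to find the bandwidth that real data provide near each wave number, and to construct positive spectra that hide everything above it.

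\section{Problem}

Let $v$ be a homogeneous random field on $\mathbb R^d$. Let $v_r$ be its wavelet transform at scale $r$, given by a Fourier multiplier of modulus $|rk|^ne^{-r^2k^2/2}$. Any real $n>0$ is allowed. The energy in scales below $A$ is
\[
S(A)=E-E(A)=\frac{1}{\Gamma(n)}\int_0^A\langle|v_r|^2\rangle\frac{dr}{r}.
\]
The spectral representation of $v$ gives the known relation \cite{PPB}
\[
\frac{\partial E(A)}{\partial\ln A}
=-\frac{2}{\Gamma(n)}\int_0^\infty (Ak)^{2n}e^{-A^2k^2}\,d\cE(k).
\]
By uniqueness of the Laplace transform, this reduces to (\ref{old}) only if $d\cE$ is concentrated at $k=1$.

Let $T(F^2)=E-\cE(F)$ be the energy beyond the cut-off. Fubini's theorem gives
\begin{equation}\label{W}
S(A)=\frac{t^nW(t)}{\Gamma(n)},\qquad
W(t)=\int_0^\infty\lambda^{n-1}T(\lambda)e^{-t\lambda}d\lambda,\qquad t=A^2 .
\end{equation}
We call $T$ a {\em spectrum} if it is nonincreasing, right-continuous, tends to $0$ at infinity, and makes $W$ finite. Every bounded spectrum belongs to an isotropic Gaussian field of finite energy.

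Fix a positive reference spectrum $T_0\in C^1$, with transforms $S_0$ and $W_0$. We assume that its local exponent
\[
h(\lambda)=-\lambda T_0'(\lambda)/T_0(\lambda)
\]
is a uniformly continuous function of $\ln\lambda$, with $0<h_1\le h\le h_2<n$. Kolmogorov's law is the case $h\equiv1/3$. A spectrum is {\em admissible} if
\begin{equation}\label{adm}
|S(A)-S_0(A)|\le\eps S_0(A)\qquad\hbox{for }\ell\le A\le L .
\end{equation}
Nothing is assumed at other scales. The quantities of interest are
\[
\Delta_\pm(F)=\sup_{T\ \rm admissible}\ \pm\Bigl(\frac{T(F^2)}{T_0(F^2)}-1\Bigr).
\]
Put
\[
M=\ln\frac1\eps,\qquad
K=\int_0^1\frac{ds}{\sqrt{(1-s^2)(1-s^2\ell^4/L^4)}},\qquad
F_*=\frac1\ell\sqrt{\frac MK}.
\]
For $F<F_*$, let $\Omega$ be the positive root of the equation in (\ref{main}). Fix $\kappa\in(0,1/2)$. The scales $0<\ell<L<\infty$ may depend on $\eps$ in any way, subject to $L\ge(1+\kappa)\ell$.

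\begin{theorem}\label{t1}
As $\eps\to0$,
\[
\Delta_\pm(F)=(1+o(1))\,\frac{\pi h(F^2)}{\Omega},
\]
uniformly in $\ell$, $L$ and $M^{\kappa-1/2}/L\le F\le(1-\kappa)F_*$.
\end{theorem}

The two extreme spectra are compatible with the same data. Hence no method of reconstruction has an asymptotically smaller worst error. Both ends of the window are genuine:

\begin{theorem}\label{t2}
Let $\eps\to0$.

(a) Uniformly for $(1+\kappa)F_*\le F\le F_*/\kappa$,
\[
\Delta_-(F)\to1,\qquad 1+\Delta_+(F)=(1+o(1))\,\frac{T_0(F_*^2)}{T_0(F^2)} .
\]

(b) If $FL\sqrt M\to0$, then $\Delta_-(F)\to1$ and $\Delta_+(F)\to\infty$.
\end{theorem}

Both theorems remain true if only bounded spectra are admitted. For an unbounded domain of scales we obtain the following.

\begin{theorem}\label{t3}
If $S(A)=S_0(A)(1+O(A^\alpha))$ as $A\to0$, with $\alpha>0$, then
\[
\limsup_{F\to\infty}\ \frac{\ln F}{h(F^2)}
\Bigl|\frac{T(F^2)}{T_0(F^2)}-1\Bigr|\le\frac{\pi^2}{2\alpha}.
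\]
Equality holds for some spectrum satisfying the hypothesis.
\end{theorem}

\paragraph{Normalization.}
In the proofs we choose units in which $F=1$ and $T_0(1)=1$, and we write $h=h(1)$. Condition (\ref{adm}) becomes $|W-W_0|\le\eps W_0$ on $[a,b]$, where $a=F^2\ell^2$ and $b=F^2L^2$.

Positive constants $C,c$ may depend on $n$, $\kappa$, $h_1$, $h_2$, the modulus of continuity of $h$, and fixed auxiliary parameters such as $\delta\in(0,1/4)$. They never depend on $\eps,a,b$. A quantity is {\em negligible} if it is $O(M^{-p})$ for every $p$. We write $\hat g(\xi)=\int ge^{-i\xi\lambda}d\lambda$ and $\cL g(z)=\int ge^{-z\lambda}d\lambda$.

The normalized derivatives $T_0'$ are uniformly bounded and equicontinuous on compact subsets of $(0,\infty)$. Also $T_0$ lies between $\lambda^{-h_1}$ and $\lambda^{-h_2}$, so
\begin{equation}\label{W0}
c(1+t)^{-n}\le W_0(t)\le C(1+1/t)^n .
\end{equation}
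We have $\pi/2\le K\le C$. In terms of the decreasing function
\[
D(r)=\frac{b}{K\sqrt{(a^2+r^2)(b^2+r^2)}}
\]
the definitions read $MD(\Omega)=1$ and $MD(0)=F_*^2$.

In the range of Theorem \ref{t1} we have $a\le(1-\kappa)^2M/K$ and $b\ge M^{2\kappa-1}$. Since $b\ge a$, equation (\ref{main}) gives $a(1+\Omega^2/a^2)\ge M/K$, hence $\Omega^2\ge2\kappa a^2$. Using (\ref{main}) again we get $\Omega^2(1+\Omega^2/b^2)\ge cM^2$. Thus
\begin{equation}\label{Om}
cM^\kappa\le\Omega\le M .
\end{equation}
Moreover $-rD'/D\ge r^2/(a^2+r^2)\ge c$ for $r\ge\Omega/2$. So for some $c_0\in(0,1)$, independent of $\delta$,
\begin{equation}\label{gap}
MD((1-\delta)\Omega)\ge1+c_0\delta,\qquad
MD((1+\delta)\Omega)\le1-c_0\delta .
\end{equation}

\section{Wavelet energy at complex scales}

The function $W$ is analytic for $\Re z>0$. The smallness of $W-W_0$ spreads from $[a,b]$ according to the harmonic measure of this interval. Define
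\[
d\nu(s)=\frac{b}{\pi K}\frac{ds}{\sqrt{(s^2-a^2)(b^2-s^2)}}\quad(a<s<b),\qquad
\omega(z)=\int\ln\Bigl|\frac{s+z}{s-z}\Bigr|\,d\nu(s).
\]
Integration in the variable $s^2$ gives
\begin{equation}\label{D}
\int\frac{2s}{s^2+r^2}\,d\nu(s)=D(r).
\end{equation}

\begin{lemma}\label{l1}
We have $\omega=1$ on $[a,b]$, and for $\Re z>0$
\[
D(|z|)\Re z\le\omega(z)\le1-\frac2\pi|\arg z| .
\]
\end{lemma}

\begin{proof}
The potential $\omega$ is continuous in the closed right half-plane and harmonic off $[a,b]$. It vanishes on the imaginary axis and at infinity. Continuing (\ref{D}) analytically, we find in the upper half-plane
\[
\omega(z)=\Re\int_0^z\frac{b\,d\zeta}{K\sqrt{(a^2-\zeta^2)(b^2-\zeta^2)}} .
\]
The integral equals $1$ at $z=a$, and the integrand is imaginary on $(a,b)$. This proves the first claim. The maximum principle gives $\omega\le1$, and then the upper bound when applied in each quadrant. The lower bound follows from (\ref{D}) and
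\begin{equation}\label{ath}
\ln\Bigl|\frac{s+z}{s-z}\Bigr|
=\operatorname{artanh}\frac{2s\Re z}{s^2+|z|^2}\ge\frac{2s\Re z}{s^2+|z|^2}.
\end{equation}
\end{proof}

\begin{lemma}\label{l2}
Let $T$ be admissible, in the range of Theorem \ref{t1}. Then
\begin{equation}\label{apr}
W(x)+W_0(x)\le CM^n(1+1/x)^n\qquad(x>0).
\end{equation}
In the sector $|\arg z|\le\pi/2-1/M$,
\[
|W(z)-W_0(z)|\le CM^{2n}(1+1/|z|)^n\,e^{-MD(|z|)\Re z}.
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the point of $[a,b]$ nearest to $1$, so that $1/M\le t_0\le M$. The function $W$ decreases, while $t^nW(t)=\int y^{n-1}e^{-y}T(y/t)\,dy$ increases. Hence $W(x)\le2W_0(t_0)\max(1,t_0/x)^n$, and (\ref{W0}) gives (\ref{apr}).

Put $\Phi(z)=(z/(1+z))^n(W-W_0)(z)$. In the sector $\Re z\ge|z|/(2M)$, so $|\Phi|\le CM^{2n}$ there by (\ref{apr}). On $[a,b]$ we have $|\Phi|\le Ce^{-M}$. On the sides of the sector $M\omega\le2/\pi$. The function $\ln|\Phi|+M\omega$ is subharmonic and bounded above in the sector slit along $[a,b]$. The maximum principle therefore gives $|\Phi|\le CM^{2n}e^{-M\omega}$. Now apply the lower bound of Lemma \ref{l1}.
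\end{proof}

\section{Energy beyond the cut-off}

We use Beurling's function \cite{Va}. It is a real entire function of exponential type $2\pi$ which is bounded on the real line, majorizes $\operatorname{sgn}$ there, and exceeds it by a function of integral $1$. Let $H$ be the Heaviside function. Rescaling gives a bounded function $\Theta_0\ge H$ with Fourier transform supported in $[-1,1]$ and $\int(\Theta_0-H)=\pi$. We need a version with faster decay.

Fix a Schwartz function $\eta$ with $0\le\eta\le1$, $\eta(0)=1$ and $\hat\eta$ supported in $[-1,1]$. The squared Fourier transform of a smooth even probability density on $[-1/2,1/2]$ will do.

\begin{lemma}\label{l3}
For every $\delta>0$ and $p\ge2$ there is a smooth function $\Theta$ such that $G=\Theta-H$ and $f=\Theta'$ satisfy
\[
G\ge0,\quad\int G\le\pi+\delta,\quad
\operatorname{supp}\hat f\subset[-1,1],\quad
G(s)+|f(s)|\le C(1+|s|)^{-p}.
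\]
\end{lemma}

\begin{proof}
Let $\Sigma(s)=\int_{-\infty}^s\eta\big/\int\eta$ and $Q=\eta*(1+s^2)^{-p/2}$. Then $Q$ is comparable to $(1+|s|)^{-p}$ and $|Q'|\le CQ$. For small $\gamma>0$ set
\[
\Theta=\Sigma+\eta(\gamma s)(\Theta_0-\Sigma)+C_0\gamma Q .
\]
Then
\[
\Theta-H=\eta(\gamma s)(\Theta_0-H)+(1-\eta(\gamma s))(\Sigma-H)+C_0\gamma Q .
\]
The middle term has modulus at most $C\gamma|s||\Sigma-H|\le C_0\gamma Q$, for a suitable $C_0$ independent of $\gamma$. So $\Theta\ge H$ and $\int(\Theta-H)\le\pi+C\gamma$. The decay holds because $\Theta_0$ and $\Theta_0'$ are bounded. The Fourier support lies in $[-1-\gamma,1+\gamma]$, and a dilation by $1+\gamma$ finishes the proof.
\end{proof}

\paragraph{The upper bound in Theorem \ref{t1}.}
Let $T$ be admissible. Put
\[
\tau=(1-2\delta)\Omega,\qquad x=\frac{2n+3}{c_0\delta}\ln M,\qquad \rho=\Omega^{-1/2}.
\]
For $\lambda>0$ define
\[
w(\lambda)=\lambda^{n-1}e^{-x(\lambda-1)},\qquad y=w\,(T-T_0),
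\]
and set $y=0$ for $\lambda\le0$. We have to estimate $y(1)$.

The Fourier transform is $\hat y(\xi)=e^x(W-W_0)(x+i\xi)$. For $|\xi|\le\tau$ and large $M$, the point $z=x+i\xi$ lies in the sector of Lemma \ref{l2} and $1\le|z|\le(1-\delta)\Omega$, by (\ref{Om}). Hence (\ref{gap}) gives
\begin{equation}\label{yhat}
|\hat y(\xi)|\le CM^{2n}e^{-c_0\delta x}=CM^{-3}\qquad(|\xi|\le\tau).
\end{equation}
By (\ref{apr}) and $T(1/2)\le CW(1)$, there is a constant $C_1$ such that
\begin{equation}\label{crude}
\|y\|_{L^1}+\sup_{|\lambda-1|\le1/2}|y|\le M^{C_1}.
\end{equation}
For $|\lambda-1|=O(\rho)$ we have $w|T_0'|=h+o(1)$ and $|w'/w|\le2x$. Since $dT\le0$, in this region
\begin{equation}\label{one}
dy\le\bigl(h+o(1)+2x|y|\bigr)\,d\lambda .
\end{equation}

Take $\lambda_1=1+O(\rho)$ and $J=[\lambda_1-\rho,\lambda_1+\rho]$, with $y$ continuous at the centre and ends of $J$. The derivative of $G$ is $f$ minus a unit mass at $0$. Integration by parts gives, for either sign,
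\[
\pm y(\lambda_1)=\int_JG(\pm\tau(\lambda-\lambda_1))\,dy
\pm\tau\int_Jy(\lambda)f(\pm\tau(\lambda-\lambda_1))\,d\lambda
+O\bigl(M^{C_1}(\tau\rho)^{-p}\bigr).
\]
Choose $p$ so large that $\tau M^{C_1}(\tau\rho)^{-p}=O(M^{-2})$. By (\ref{crude}), the second integral may then be extended to the whole line at a cost $O(M^{-2})$. The extended term is $O(M^{-2})$ by (\ref{yhat}) and Parseval's identity. The first integral is bounded by (\ref{one}), since $G\ge0$.

Let $Y_j=\sup_{|\lambda-1|<j\rho}|y|$. The permitted points $\lambda_1$ are dense and $y$ is right-continuous. So for each fixed $j$
\[
Y_j\le(1+o(1))\frac{(\pi+\delta)h}{\tau}+\frac{C\ln M}{\Omega}\,Y_{j+1}.
\]
By (\ref{Om}) and (\ref{crude}), a fixed number of iterations makes the last term $o(1/\Omega)$. Therefore
\[
|T(1)-1|\le(1+o(1))\frac{(\pi+\delta)h}{(1-2\delta)\Omega}.
\]
Since $\delta$ is arbitrary, the upper bound is proved.

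\section{Spectra hidden in a bounded domain of scales}

For the lower bound we regard $\lambda$ as time. We build a causal filter whose transfer function has modulus $1$ on the imaginary axis and is smaller than $\eps$ on $[a,b]$. Its output is invisible in (\ref{adm}). The filter delays the frequency $\xi$ by about $MD(|\xi|)$, so the frequencies above $\Omega$ can arrive before $\lambda=1$.

Let $|\nu|$ be the total mass of $\nu$. By (\ref{D}), $|\nu|\ge aD(0)/2=1/(2K)$. Divide $[a,b]$ into $N=\lceil(M+\sqrt M)|\nu|\rceil$ consecutive intervals $I_j$ of equal $\nu$-measure $\mu$, so that $1/\mu=M+\sqrt M+O(1)$. Choose $s_j\in I_j$ and put
\[
B(z)=\prod_{j=1}^N\frac{s_j-z}{s_j+z},\qquad
B(i\xi)=e^{-i\theta(\xi)},\qquad
\theta'(\xi)=\sum_j\frac{2s_j}{s_j^2+\xi^2}.
\]
This is a variant of Zolotarev's product. The next lemma needs no restriction on $F$.

\begin{lemma}\label{l4}
We have $\max_{[a,b]}|B|=o(\eps)$, and $\theta'(\xi)=(1+o(1))MD(|\xi|)$ uniformly in $\xi$.
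\end{lemma}

\begin{proof}
Fix $t\in I_i$ and let
\[
\psi(s)=\ln\Bigl|\frac{s+t}{s-t}\Bigr|=\ln\coth\frac{|\ln(s/t)|}{2}.
\]
This function is positive, increases for $s<t$ and decreases for $s>t$. Thus on $I_j$ we have $\psi\le\psi(s_{j+1})$ if $j\le i-2$, and $\psi\le\psi(s_{j-1})$ if $j\ge i+2$.

The density of $\nu$ with respect to $d\ln s$ is at most $C(1+|\ln(s/a)|^{-1/2}+|\ln(s/b)|^{-1/2})$. Hence $\int\psi^3d\nu\le C$. By H\"older's inequality, the remaining intervals, at most three in number, contribute at most $C\mu^{2/3}$ to $\int\psi\,d\nu=\omega(t)=1$. Consequently
\[
-\ln|B(t)|=\sum_j\psi(s_j)\ge\frac{1-C\mu^{2/3}}{\mu}\ge M+\sqrt M-CM^{1/3}.
\]

The Riemann sum $\theta'(\xi)$ differs from $D(|\xi|)/\mu$ by at most the variation of $2s/(s^2+\xi^2)$ on $[a,b]$. This function is unimodal and bounded by $2KD(|\xi|)$, so its variation is at most $4KD(|\xi|)$.
\end{proof}

The lemma and termwise differentiation also give
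\begin{equation}\label{th}
\theta'(\xi)\le\frac{CM}{\sqrt{a^2+\xi^2}},\qquad
|\theta^{(j+1)}(\xi)|\le\frac{C_j\,\theta'(\xi)}{(a^2+\xi^2)^{j/2}} .
\end{equation}

Let $\cB$ be the Fourier multiplier $B(i\xi)$. It is unitary on $L^2$ and preserves real Schwartz functions. Each factor acts as convolution with $2s_je^{-s_j\lambda}H(\lambda)$ minus the identity. So $\cB$ preserves support in a half-line $[\sigma,\infty)$ and multiplies Laplace transforms by $B$. Likewise $\cB^{-1}$ preserves support in $(-\infty,\Lambda]$. We use the norm
\[
\|u\|_*=\sup_\lambda\,(1+\lambda^2)(|u|+|u'|).
\]

\begin{lemma}\label{l5}
Fix $0<2\sigma<\Lambda$ and an integer $m\ge2$. If $a\ge1$, the value $m=0$ is also allowed. Let $g$ be a real Schwartz function with $\|g\|_{L^2}\le C$. Suppose that $g_1=\cB^{-1}g$ satisfies, for all $i$ and $p$,
\begin{equation}\label{loc}
|g_1^{(i)}(\lambda)|\le C_{i,p}M^{-p}(1+|\lambda|)^{-p}
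\qquad\hbox{for }\lambda\notin[2\sigma,\Lambda].
\end{equation}
Then there is a real Schwartz function $u$, supported in $[\sigma,\infty)$, such that $\|u-g^{(m)}\|_*$ is negligible and
\begin{equation}\label{inv}
|\cL u(t)|\le C\min(1,t)^m|B(t)|\,W_0(t)\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth cut-off, equal to $1$ on $[2\sigma,\Lambda]$ and supported in $[\sigma,\Lambda+1]$. Put $u=(\cB(\chi g_1))^{(m)}$. Then $|\cL u(t)|\le Ct^me^{-\sigma t}|B(t)|$, and (\ref{W0}) gives (\ref{inv}).

The function $r=(1-\chi)g_1$ is negligible in every Schwartz seminorm. The Fourier transform of $g^{(m)}-u$ is $(i\xi)^me^{-i\theta}\hat r$. By (\ref{th}), the factor $\xi^me^{-i\theta}$ and its first two derivatives are $O(M^2(1+|\xi|)^m)$. Fourier inversion shows that $\|g^{(m)}-u\|_*$ is negligible.
\end{proof}

Such functions are turned into spectra as follows. Let $u$ be a real Schwartz function supported in $[\sigma,\infty)$ and satisfying (\ref{inv}). Suppose that $\|u-u_0\|_*\to0$, where
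\begin{equation}\label{slope}
(\lambda^{1-n}u_0)'\le(1-\delta)|T_0'|\qquad\hbox{on }[\sigma,\infty).
\end{equation}
On this half-line $|T_0'|\ge c\lambda^{-n-1}$, while $(\lambda^{1-n}(u-u_0))'=o(1)\lambda^{-n-1}$. Hence for small $\eps$
\begin{equation}\label{T}
T=T_0+\lambda^{1-n}u\qquad\hbox{satisfies}\qquad T'\le-\frac\delta2|T_0'| .
\end{equation}
As $T(\infty)=0$, it is a spectrum. Since $W-W_0=\cL u$, Lemma \ref{l4} shows that it satisfies (\ref{adm}) with $\eps/2$ in place of $\eps$. Replacing $T$ by $\min(T,T(\lambda'))$, with $\lambda'$ small enough, gives a bounded admissible spectrum with the same value at $1$.

\paragraph{The lower bound in Theorem \ref{t1}.}
Consider the $2\pi$-periodic sawtooth equal to $s$ on $(-\pi,\pi)$. Its Fej\'er means have derivative at most $1$ and converge to it on that interval. By translating one of them we obtain, for either sign, a real trigonometric polynomial $q$ of mean zero with
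\[
q'\le1,\qquad \pm q(0)\ge\pi-\delta .
\]
Fix $m\ge2$, and let $P$ be the trigonometric polynomial of mean zero with $P^{(m)}=q$. Now put $\tau=(1+2\delta)\Omega$ and
\[
g(\lambda)=(1-2\delta)h\,\tau^{-m-1}P(\tau(\lambda-1))\,
\eta(\sqrt\Omega(\lambda-1)),\qquad u_0=g^{(m)}.
\]
Leibniz's rule gives
\[
\tau u_0=(1-2\delta)h\,q\eta+O(\Omega^{-1/2}),\qquad
u_0'=(1-2\delta)h\,q'\eta+O(\Omega^{-1/2}).
\]
For $|\lambda-1|\le\Omega^{-1/4}$ we have $|T_0'|=h+o(1)$, so (\ref{slope}) holds there. Elsewhere $|u_0|+|u_0'|=o(1)(1+\lambda^2)^{-1}$ by the decay of $\eta$, so (\ref{slope}) holds as well.

It remains to check (\ref{loc}), with $\sigma=c_0\delta/4$ and $\Lambda=2$. The function $g_1$ is a finite linear combination, with bounded coefficients, of the integrals
\[
\int_{-1}^1\hat\eta(\zeta)e^{i\phi}\,d\zeta,\qquad
\phi=\xi(\lambda-1)+\theta(\xi),\qquad
\xi=j\tau+\sqrt\Omega\,\zeta ,
\]
where $j$ runs over the nonzero integer frequencies of $P$. Here $|\xi|\ge(1+\delta)\Omega$. So Lemma \ref{l4} and (\ref{gap}) give $0<\theta'(\xi)\le1-3\sigma$. For $\lambda\notin[2\sigma,2]$ it follows that
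\[
|\partial_\zeta\phi|=\sqrt\Omega\,|\lambda-1+\theta'(\xi)|\ge c\sqrt\Omega\,(1+|\lambda|).
\]
All higher derivatives of $\phi$ in $\zeta$ are bounded, by (\ref{th}). Each integration by parts therefore gains a factor $\Omega^{-1/2}(1+|\lambda|)^{-1}$, while each derivative in $\lambda$ costs a factor $O(\Omega)$. Together with (\ref{Om}) this proves (\ref{loc}).

The admissible spectrum (\ref{T}) thus satisfies
\[
\pm(T(1)-1)\ge(1-o(1))\frac{(1-2\delta)(\pi-\delta)}{1+2\delta}\,\frac h\Omega .
\]
Letting $\delta\to0$ completes the proof of Theorem \ref{t1}.

\section{Limiting wave numbers}

We now prove Theorem \ref{t2}. For $\lambda_1<1<\lambda_2$ define
\[
V_+=(1-2\delta)(T_0(\lambda_1)-T_0),\qquad
V_-=-(1-2\delta)(T_0-T_0(\lambda_2))
\]
on $[\lambda_1,\lambda_2]$, and set both equal to zero elsewhere. Each has one jump, which is downward. So $dV_\pm\le(1-2\delta)|T_0'|\,d\lambda$.

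Convolve $V_\pm$ with a fixed, sufficiently narrow smooth probability density, and multiply by $\lambda^{n-1}$. By the equicontinuity of $T_0'$, this gives compactly supported functions $u_0$ that satisfy (\ref{slope}) and, respectively,
\begin{equation}\label{targ}
1+u_0(1)\ge(1-3\delta)T_0(\lambda_1),\qquad
1+u_0(1)\le3\delta+\lambda_2^{-h_1}.
\end{equation}
Their derivatives of each order are bounded independently of $\eps$. We show that they can be hidden.

\paragraph{Part (a).}
Put $\lambda_*=F_*^2\in[\kappa^2,(1+\kappa)^{-2}]$. Then $a\ge cM$ and $\theta'(0)=\lambda_*+o(1)$. Fix a small $\sigma$ with $\lambda_*+5\sigma<1$, and take $\lambda_1=\lambda_*+4\sigma$. We may suppose that $g=u_0$ is supported in $[\lambda_*+3\sigma,\Lambda]$. Then $g_1=\cB^{-1}g$ vanishes for $\lambda>\Lambda$.

For $\lambda\le2\sigma$ we move the inversion contour to $\Re z=x=\sqrt M$. No pole is crossed, since $x<a$, and so
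\[
g_1^{(j)}(\lambda)=\frac1{2\pi i}\int_{\Re z=x}z^je^{\lambda z}\frac{\cL g(z)}{B(z)}\,dz .
\]
On this line the arguments of artanh in (\ref{ath}) are at most $2x/a=o(1)$. Hence $-\ln|B(z)|\le(1+o(1))x\theta'(0)$. Also $|\cL g(z)|\le C_p|z|^{-p}e^{-(\lambda_*+3\sigma)x}$. Thus
\[
|g_1^{(j)}(\lambda)|\le C_j\exp\bigl(\sqrt M(\lambda-3\sigma+o(1))\bigr),
\]
which implies (\ref{loc}).

Lemma \ref{l5} with $m=0$ now gives admissible spectra with $T(1)=1+u_0(1)+o(1)$. Letting $\delta,\sigma\to0$ and $\lambda_2\to\infty$ in (\ref{targ}) yields both lower bounds. Conversely, $\Delta_-\le1$ is trivial. Monotonicity and Theorem \ref{t1} give
\[
T(1)\le T((1-\delta)\lambda_*)\le(1+o(1))T_0((1-\delta)\lambda_*),
\]
which is the upper bound for $\Delta_+$ as $\delta\to0$.

\paragraph{Part (b).}
We first remove four moments of $u_0$. Choose $\beta_0,\dots,\beta_3\in C_c^\infty(1,2)$ biorthogonal to $1,\lambda,\lambda^2,\lambda^3$, and subtract
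\[
\sum_{j=0}^3\Lambda^{-1-j}\beta_j(\lambda/\Lambda)\int s^ju_0(s)\,ds .
\]
This changes $(\lambda^{1-n}u_0)'$ only on $[\Lambda,2\Lambda]$, and by $O(\Lambda^{-n-1})$. There $|T_0'|\ge c\Lambda^{-h_2-1}$. So (\ref{slope}) and (\ref{targ}) survive for a large fixed $\Lambda$. Now $\hat u_0/\xi^4$ is a Schwartz function with bounded seminorms.

Put $u=(-1)^N\cB u_0$. It is supported in a fixed half-line $[\sigma,\infty)$ with $\sigma>0$, and it satisfies (\ref{inv}) with $m=0$. Letting $\xi\to\infty$ in Lemma \ref{l4} gives $\sum s_j\le CbM$, and $bM\to0$ by hypothesis. For $\xi\ne0$,
\[
(-1)^NB(i\xi)=\exp\Bigl(2i\sum_j\arctan(s_j/\xi)\Bigr).
\]
For $l=0,1,2$, the $l$-th derivative of this phase is $O(bM|\xi|^{-1-l})$. Hence $\hat u-\hat u_0$ and its first two derivatives are $O(bM(1+|\xi|)^{-3})$. It follows that $\|u-u_0\|_*\to0$, and (\ref{T}) applies. Letting $\delta,\lambda_1\to0$ and $\lambda_2\to\infty$ in (\ref{targ}) finishes the proof.

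\section{Self-similarity down to zero scale}

We prove Theorem \ref{t3}. For large $F$ apply Theorem \ref{t1} with $\ell=1/F$, $L=(\ln F)/F$ and $\eps=CL^\alpha$. Then $M\sim\alpha\ln F$, $K\to\pi/2$ and $\Omega\sim2M/\pi$. This gives the inequality.

For equality take $\ell=F^{-2}$, $L=1$ and $\eps=F^{-\alpha}$, so that again $\Omega\sim2M/\pi$. Use the sawtooth construction with $m>\max(2,\alpha)$. In the normalized variable $t=F^2A^2$ we have $A^\alpha=\eps t^{\alpha/2}$ and $a=F^{-2}$.

For $a\le t\le b$, (\ref{inv}) and Lemma \ref{l4} bound the relative change of $S$ by $o(\eps)t^{\alpha/2}$. For $t<a$ we use $|B|\le1$ and get $Ca^{m-\alpha/2}t^{\alpha/2}$, which is again $o(\eps)t^{\alpha/2}$. So the perturbation changes $S$ by $o(1)A^\alpha S_0(A)$, uniformly for $0<A\le1$.

Return to the original units and let $\delta_j\to0$. Choose wave numbers $F_j\to\infty$ and corresponding perturbations $Z_j$ of $T_0$ inductively, with $F_j$ so large that:
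\begin{enumerate}
\item $Z_j$ changes $S$ by at most $2^{-j}A^\alpha S_0(A)$ for $A\le1$;
\item $Z_j(F_j^2)/T_0(F_j^2)\ge(1-5\delta_j)\pi^2h(F_j^2)/(2\alpha\ln F_j)$;
\item $Z_j$ is supported in a half-line lying to the right of $F_{j-1}^2$;
\item on this half-line the sum $R_j=\sum_{i<j}Z_i$ satisfies $|R_j'|\le\delta_j|T_0'|/4$, and $|R_j(F_j^2)|\le T_0(F_j^2)/\ln^2F_j$.
\end{enumerate}
The last condition can be met because $R_j$ is a Schwartz function.

By (\ref{T}), the locally finite sum $T=T_0+\sum Z_j$ is decreasing. It tends to zero because $T(F_j^2)/T_0(F_j^2)\to1$. The partial sums are positive, decreasing and equal to $T_0$ near $0$, so (\ref{W}) may be summed termwise by dominated convergence. Hence $|S-S_0|\le A^\alpha S_0$ for $A\le1$, and equality is attained along $F_j$.

\section{Conclusion}

Formula (\ref{main}) measures the difference between the wavelet and cut-off descriptions of a field that is self-similar in a bounded domain of scales. Two limits show its content. If $FL/\sqrt M\to\infty$ and $F\le(1-\kappa)F_*$, then
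\[
\Delta_\pm\sim\frac{\pi^2h}{2\ln(1/\eps)}\,\frac{1}{\sqrt{1-F^4/F_*^4}} .
\]
For Kolmogorov scaling and $F\ll F_*$ this is $\pi^2/(6\ln(1/\eps))$. If instead $F$, $\ell$ and $L$ are fixed, then
\[
\Delta_\pm\sim\frac{\pi h}{FL}\sqrt{\frac{K}{\ln(1/\eps)}} .
\]
A finite outer scale thus degrades the classical logarithmic rate to its square root. Additional vanishing moments permit steeper reference spectra, but they do not reduce the leading error. With $\lambda=|k|^p$ and $t=A^p$, the same results apply to all wavelets with $|\hat\psi|^2=|k|^{pn}e^{-|k|^p}$, $p>0$.

The results are kinematic: they use only the positivity of the energy spectrum, and the extremal fields are not claimed to solve the Navier--Stokes equation. They are also asymptotic in $\ln(1/\eps)$. We have not estimated the $o(1)$ terms, nor described the transition zones near $F_*$ and near $1/(L\sqrt M)$.

\end{document}
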